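\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\quotient}{/\hspace{-1.2mm}/}
\newcommand{\M}{\overline{\operatorname{M}}}
\newcommand{\MM}{\operatorname{M}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{The cone of minimum cut divisors on $\M_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the minimum cuts of any network with $n$ terminals are the coefficients of a semi-ample divisor on $\M_{0,n}$. The image of the induced morphism is a GIT quotient, by a product of copies of $\SL_2$, of a space of linked projective lines. These divisors span a finitely generated, full-dimensional subcone of the nef cone, which is the holographic entropy cone modulo Bell pairs. Trees give faces of the nef cone that are polyhedral and semi-ample, among them many extremal rays outside the cone of type $A$, level one conformal blocks divisors.
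\end{abstract}
\maketitle

\section{Introduction}
Two conjectures long suggested that the morphisms from $\M_{0,n}$ admit a finite description. Both are false. The space $\M_{0,n}$ is not a Mori dream space for $n\ge7$ (see \cite{Bra} for the last case), and the F-conjecture fails for large $n$ \cite{Ale}. It remains to find the regions of the nef cone where morphisms can be constructed and their images understood.

Giansiracusa and Gibney \cite{GG} found one such region, the cone spanned by the set $\mathcal{CB}(A,1)$ of type $A$, level one conformal blocks divisors. Its morphisms generalize Kapranov's maps to $(\PP^1)^n\quotient\SL_2$ \cite{Kap} by raising the degree of the line. We generalize Kapranov's maps in a different direction, by using many lines at once and linking them according to an arbitrary graph. We work over $\mathbb C$ unless otherwise stated.

\subsection{Finite generation}
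A \emph{network} $G$ is a finite loopless graph with a positive integer capacity $c_e$ on each edge. Its vertices are the \emph{terminals} $[n]=\{1,\ldots,n\}$, $n\geq4$, together with a set $V$ of \emph{inner vertices}. It is \emph{even} if the total capacity at each inner vertex is even, which can be arranged by doubling. For a set $X$ of vertices, let $\delta(X)$ be the total capacity of the edges with exactly one end in $X$. For $I\subset[n]$ put
\[S_G(I)=\min\{\delta(X):X\cap[n]=I\}.\]
The \emph{minimum cut divisor} of $G$ is
\[\D_G=\frac12\sum_{\Delta_I}S_G(I)\,\Delta_I-\frac12\sum_{i=1}^nS_G(i)\,\psi_i,\]
where the first sum runs over the boundary divisors $\Delta_I=\Delta_{I^c}$.

The functions $S_G$ span the \emph{holographic entropy cone} for $n-1$ parties \cite{Bao}. In that setting, a network consisting of one edge between two terminals is called a Bell pair.

\begin{theorem}\label{thm:cone}
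If $G$ is even, then $\D_G$ is integral and base point free, in every characteristic. The cone $\mathcal N_n$ spanned by all the $\D_G$ is finitely generated and full-dimensional. The assignment $S_G\mapsto\D_G$ identifies it with the image of the holographic entropy cone modulo the linear span of the Bell pairs.
\end{theorem}

Under this identification, the F-inequalities are exactly the inequalities known as monogamy of mutual information \cite{HHM}; see (\ref{eq:F}).

The proof combines two existing tools. One is the construction of boundary expressions from weighted graphs, used by Fedorchuk \cite{Fed} and Moon--Swinarski \cite{MS}, and related to the toric bounds of Gibney--Maclagan \cite{GM}. The other is the locking theorem of Karzanov and Lomonosov, which supplies the required weights. Multiflows were used to prove monogamy in \cite{Cui}, and the polyhedrality of the entropy cone is due to \cite{Bao}.

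\subsection{Induced morphisms}
Place a projective line at each inner vertex of $G$. On an edge from a terminal to $v$, place a point of the line at $v$. On an edge between inner vertices, place a curve of bidegree $(1,1)$ in the product of the two lines. These data form a product $P_G$ of copies of $\PP^1$ and $\PP^3$. The group $\Gamma=\SL_2^V$ acts on $P_G$, and the capacities give a linearization $c$. Let $V_G\subseteq P_G$ be the closure of the locus obtained by identifying all the lines with one smooth $n$-pointed rational curve.

Call $G$ \emph{reduced} if no edge joins two terminals and $S_G(i)=\delta(\{i\})$ for all $i$. Every minimum cut divisor comes from a reduced network (Lemma \ref{lem:reduce}).

\begin{theorem}\label{thm:morphism}
For $G$ reduced and even, there is a surjective morphism
\[\varphi_G:\M_{0,n}\longrightarrow V_G\quotient_c\Gamma\qquad\text{with}\qquad\varphi_G^*\OO(1)=\D_G.\]
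The image of a stable curve $C$ is found by placing the inner vertices on components of $C$ so that each node determines a minimum cut.
\end{theorem}

One inner vertex gives Kapranov's maps. Several inner vertices with no edges between them give products of forgetful maps followed by Kapranov maps. The new morphisms come from edges between inner vertices.

\subsection{Faces of the nef cone}
A \emph{tree network} is a network whose graph is a tree with leaf set $[n]$, and in which $\{i\}$ is the only minimum cut for each terminal $i$. Let $L_G$ be the vector space of real edge weights $c'$ such that, for each $I$, all cuts that are minimum for $c$ have the same $c'$-capacity. It contains $c$.

\begin{theorem}\label{thm:faces}
Let $G$ be an even tree network. The smallest face of $\Nef(\M_{0,n})$ containing $\D_G$ is generated by finitely many semi-ample divisors, and has dimension at most $\dim L_G$. In particular, $\D_G$ spans an extremal ray if $L_G$ is a line.
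\end{theorem}

The case of one inner vertex was studied by Alexeev and Swinarski \cite{AS}. As an application, for $n=2r+2\ge6$ we obtain $(3r)!/(r!\,6^r)$ distinct extremal rays outside the cone spanned by $\mathcal{CB}(A,1)$ (Corollary \ref{cor:rays}). That cone and $\mathcal N_n$ agree for $n\le5$, and for $n\ge6$ neither contains the other.

These results fall short of classifying all morphisms from $\M_{0,n}$. Every $\D_G$ is an effective sum of boundary divisors, so the construction does not reach Pixton's nef divisor \cite{Pix}. Nor does it settle the Bruno--Mella conjecture on fibrations \cite{BM}.

\bigskip
{\em Organization of the paper:} In \S\ref{sec:flows} we translate flows into sections and prove base point freeness. In \S\ref{sec:GIT} we prove Theorem \ref{thm:morphism}. In \S\ref{sec:finite} we finish the proof of Theorem \ref{thm:cone}. In \S\ref{sec:faces} we prove Theorem \ref{thm:faces} and make the comparison with conformal blocks.

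\section{Cuts, flows and boundary divisors}\label{sec:flows}
The main result of this section is Proposition \ref{prop:free}, the first assertion of Theorem \ref{thm:cone}.

\subsection{Setup}
A \emph{split} is an unordered partition $I|I^c$ of $[n]$ into nonempty parts. It is \emph{trivial} if one part is a singleton. For any real function $S$ on splits, define $\D(S)\in\N^1(\M_{0,n})$ by the formula used for $\D_G$. Let $b_{ij}$ be the indicator function of the splits that separate $i$ from $j$. This is the cut function of a Bell pair.

Identify splits with nonempty subsets $I\subseteq[n-1]$, and let $e_T(I)$ be $1$ if $T\subseteq I$ and $0$ otherwise. The functions $e_T$, for $\emptyset\ne T\subseteq[n-1]$, form a basis.

\begin{lemma}\label{lem:kernel}
The map $S\mapsto\D(S)$ is surjective. Its kernel is spanned by the $b_{ij}$, or equivalently by the $e_T$ with $|T|\le2$.
\end{lemma}

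\begin{proof}
The boundary divisors span $\N^1(\M_{0,n})$, which has dimension $2^{n-1}-1-\binom n2$ \cite{Kee}. The standard expression of $\psi_i+\psi_j$ as the sum of the boundary divisors separating $i$ from $j$ says that $\D(b_{ij})=0$. For $i,j<n$ we have $b_{in}=e_i$ and $b_{ij}=e_i+e_j-2e_{ij}$. So the $b_{ij}$ span a space of dimension $\binom n2$, which must be the kernel.
\end{proof}

For the F-curve given by a partition $[n]=A\sqcup B\sqcup C\sqcup E$, the usual intersection numbers give
\begin{multline}\label{eq:F}
2\,\D(S)\cdot F_{A,B,C,E}=S(A\cup B)+S(A\cup C)+S(B\cup C)\\-S(A)-S(B)-S(C)-S(A\cup B\cup C).
\end{multline}
Monogamy of mutual information is the nonnegativity of the right side.

\subsection{Minimum cuts}
A \emph{cut for $I$} is a set of vertices $X$ with $X\cap[n]=I$. The next two lemmas are standard in network theory.

\begin{lemma}\label{lem:uncross}
For $\emptyset\ne I\subsetneq[n]$ there is a smallest minimum cut $X_I$. If $I\subseteq J$ then $X_I\subseteq X_J$, and if $I\cap J=\emptyset$ then $X_I\cap X_J=\emptyset$.
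\end{lemma}

\begin{proof}
Let $X$ and $Y$ be minimum cuts for $I$ and $J$, where $I\subseteq J$. Then $X\cap Y$ and $X\cup Y$ are cuts for $I$ and $J$, and
\[\delta(X\cap Y)+\delta(X\cup Y)\le\delta(X)+\delta(Y).\]
So both are minimum. Taking $I=J$ shows that $X_I$ exists. It then follows that $X_I$ lies in every minimum cut for every $J\supseteq I$. If $I\cap J=\emptyset$, apply this to the complement of $X_J$, which is a minimum cut for $J^c\supseteq I$.
\end{proof}

\begin{lemma}\label{lem:reduce}
For every network $G$ there is a reduced network $G'$ with $\D_{G'}=\D_G$. If $G$ is even, so is $G'$.
\end{lemma}

\begin{proof}
Contract each of the disjoint sets $X_{\{i\}}$ to the terminal $i$, discarding loops. By Lemma \ref{lem:uncross} no $X_I$ divides a contracted set, so $S_G$ is unchanged. Now delete the edges between terminals. This subtracts a combination of the $b_{ij}$ from $S_G$. Neither step changes the total capacity at a surviving inner vertex.
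\end{proof}

\subsection{Flows as sections}
Let $W=\mathbb C^2$, with determinant pairing $\langle\ ,\ \rangle$. For nonnegative integers $w=(w_{ij})_{i<j}$ put
\[b_w=\sum w_{ij}b_{ij},\qquad m_w=\prod\langle p_i,p_j\rangle^{w_{ij}}\quad(p_i\in W).\]
Call $w$ \emph{admissible for $S$} if $b_w\le S$, with equality on the trivial splits. In that case
\[E_w=\frac12\sum_{\Delta_I}\bigl(S(I)-b_w(I)\bigr)\Delta_I\]
is effective, and has class $\D(S)$ by Lemma \ref{lem:kernel}.

If $w$ and $w'$ are both admissible, then $m_w/m_{w'}$ has degree zero in each $p_i$, so it is a unit on $\MM_{0,n}$. Letting the points of $I$ collide to first order shows that its order along $\Delta_I$ is
\[\sum_{i<j\text{ in }I}(w_{ij}-w'_{ij})=\tfrac12\bigl(b_{w'}(I)-b_w(I)\bigr).\]
Thus $E_w-E_{w'}=\operatorname{div}(m_w/m_{w'})$. When the $E_w$ are integral, we may therefore regard the admissible monomials $m_w$ as sections of one line bundle, with divisors $E_w$.

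Replace each edge $e$ of $G$ by $c_e$ parallel edges. A \emph{path system} is a set of edge-disjoint paths, each joining two distinct terminals and otherwise passing only through inner vertices. If $w_{ij}$ counts the paths joining $i$ and $j$, then $b_w\le S_G$. The system \emph{locks} $I$ if $b_w(I)=S_G(I)$. We use the following special case of the theorem of Karzanov and Lomonosov; see \cite{FKS} for a proof.

\begin{theorem}[Locking theorem]\label{thm:lock}
Let $G$ be even. Let $\mathcal L$ be a family of splits such that for any $I,J\in\mathcal L$, one of $I\cap J$, $I\cap J^c$, $I^c\cap J$, $I^c\cap J^c$ is empty. Then some path system locks every member of $\mathcal L$.
\end{theorem}

\begin{proposition}\label{prop:free}
If $G$ is even, then $\D_G$ is integral. It is generated by the sections $m_w$ coming from path systems that lock the trivial splits.
\end{proposition}

\begin{proof}
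Evenness gives $\delta(X)\equiv\sum_{i\in I}\delta(\{i\})\pmod2$ for every cut $X$ for $I$. Hence $S_G(I)\equiv\sum_{i\in I}S_G(i)\equiv b_w(I)$ for every admissible $w$, and $E_w$ is integral.

Let $C$ be a stable curve. The splits given by its nodes, together with the trivial splits, satisfy the hypothesis of Theorem \ref{thm:lock}. A path system locking them gives an admissible $w$. No boundary divisor through $C$ occurs in $E_w$, so $m_w$ does not vanish at $C$. Nothing here depends on the ground field.
\end{proof}

\section{Networks and GIT}\label{sec:GIT}
In this section $G$ is reduced and even. We prove Theorem \ref{thm:morphism}, and then give a criterion for $\varphi_G$ to be birational.

\subsection{Setup}
For $v\in V$ let $W_v$ be a copy of $W$, and let $\Gamma=\prod_v\SL(W_v)$. Put $P_e=\PP(W_v)$ if $e$ joins a terminal to $v$, and $P_e=\PP(W_u\otimes W_v)$ if $e$ joins inner vertices $u$ and $v$. Then $P_G=\prod_eP_e$ carries the line bundle $\OO(c)=\boxtimes_e\OO(c_e)$.

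A tensor $t\in W_u\otimes W_v$ defines the $(1,1)$-curve $\langle t,x\otimes y\rangle=0$. The alternating tensor $\varepsilon$ defines the diagonal, and $a\otimes b$ defines $(\{a\}\times\PP^1)\cup(\PP^1\times\{b\})$.

For distinct points $p=(p_1,\ldots,p_n)$ of $\PP(W)$, let $s(p)\in P_G$ have coordinate $p_i$ on each edge at the terminal $i$, and $\varepsilon$ on each inner edge. The variety $V_G$ is the closure of the union of the orbits $\Gamma\cdot s(p)$.

\subsection{The morphism}

\begin{proposition}\label{prop:GIT}
Each $s(p)$ is semistable, and $p\mapsto s(p)$ extends to a surjective morphism $\varphi_G:\M_{0,n}\to V_G\quotient_c\Gamma$ with $\varphi_G^*\OO(1)=\D_G$.
\end{proposition}

\begin{proof}
Fix $k\ge1$, and replace each edge $e$ by $kc_e$ parallel edges. By linear reductivity and the first fundamental theorem for $\SL_2$, the space $H^0(P_G,\OO(kc))^\Gamma$ is spanned by complete contractions. Such a contraction is specified by pairing off the edges at each inner vertex. The pairing decomposes the edge set into trails between terminals and closed trails.

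At $s(p)$, a trail from $i$ to $j$ contributes the factor $\pm\langle p_i,p_j\rangle$, and a closed trail contributes $\pm2$. So a contraction either vanishes at every $s(p)$ or restricts to a nonzero multiple of some $m_w$. This $w$ is admissible for $kS_G$, because the trails are edge-disjoint, they use all the terminal edges, and $G$ is reduced.

Conversely, a path system locking the trivial splits uses all the terminal edges. The remaining edges have even degree at every vertex, so they decompose into cycles. Its monomial therefore comes from a contraction.

It follows that $s(p)$ is semistable. By Proposition \ref{prop:free}, the invariants of degree $k$ pull back to a base point free subsystem of $|k\D_G|$. For $k$ sufficiently divisible these invariants embed $V_G\quotient_c\Gamma$, which gives $\varphi_G$ and the formula for $\varphi_G^*\OO(1)$. The image is closed and dense.
\end{proof}

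\subsection{Pointwise description}
Let $C$ be a connected nodal curve of genus zero with $n$ distinct smooth marked points. We assume that there are markings on both sides of every node, but not that $C$ is stable.

A \emph{placement} is a map $\phi$ from $V$ to the set of components of $C$. Each node then determines a cut of $G$, consisting of the terminals and inner vertices lying on one side of it. Call $\phi$ \emph{optimal} if all these cuts are minimum.

Optimal placements exist. Root the dual tree at the component containing $p_n$. For an edge $\eta$ of this tree, let $I_\eta$ be the set of markings on the side away from the root. By Lemma \ref{lem:uncross}, the edges $\eta$ with $v\in X_{I_\eta}$ form a path, possibly empty, starting at the root. Place $v$ at its end. The cut at $\eta$ is then $X_{I_\eta}$.

Identify each component of $C$ with $\PP(W)$, and let $f_v:C\to\PP(W_v)$ be the retraction onto $\phi(v)$. Define $s(C,\phi)\in P_G$ by assigning the point $f_v(p_i)$ to an edge $iv$, and the $(1,1)$-curve $(f_u,f_v)(C)$ to an edge $uv$. The tensor on $uv$ is $\varepsilon$ if $\phi(u)=\phi(v)$. Otherwise it is $a\otimes b$, where $a\in\phi(u)$ and $b\in\phi(v)$ are the points by which these components face each other.

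\begin{lemma}\label{lem:ss}
If $\phi$ is optimal, then $s(C,\phi)$ is semistable.
\end{lemma}

\begin{proof}
Choose a path system locking the trivial splits and the splits of $C$. Decompose the remaining edges into cycles. We show that the resulting contraction is nonzero at $s(C,\phi)$.

The cut at a node with split $I$ has exactly $S_G(I)$ edges, and $S_G(I)$ of the paths must cross it. So each of those paths crosses once, and no other path or cycle crosses at all. Hence each cycle is placed on a single component, and contributes $\pm2$.

For the same reason, a path from $i$ to $j$ moves monotonically along the chain of components from $p_i$ to $p_j$. It contributes one factor $\pm\langle a,b\rangle$ for each component on which it has an inner vertex. Here $a$ and $b$ are the points of that component facing $p_i$ and $p_j$. These are distinct, so no factor vanishes.
\end{proof}

\begin{proposition}\label{prop:points}
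If $C$ is stable and $\phi$ is optimal, then $s(C,\phi)$ lies in $V_G$ and represents $\varphi_G(C)$.
\end{proposition}

\begin{proof}
For each $v$ choose three markings with distinct images in $\phi(v)$. Forgetting the other markings defines a map from the universal curve $\M_{0,n+1}$ to $\M_{0,4}=\PP^1$. After a choice of coordinate it extends $f_v$, and on every fiber it is the retraction onto a component.

For an inner edge $uv$, restriction of $(1,1)$-forms to the fibers is a map from a bundle of rank four to a bundle of rank three on $\M_{0,n}$. The image of each fiber under $(f_u,f_v)$ is a $(1,1)$-curve, so the kernel is a line subbundle. We obtain a morphism $\sigma:\M_{0,n}\to P_G$ with $\sigma(C)=s(C,\phi)$.

On a smooth curve $p$ we have $\sigma(p)\in\Gamma\cdot s(p)$, so $\sigma$ maps to $V_G$. By Lemma \ref{lem:ss} it induces a morphism from a neighborhood of $C$ to the quotient. This agrees with $\varphi_G$ on $\MM_{0,n}$, and hence at $C$.
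\end{proof}

This completes the proof of Theorem \ref{thm:morphism}.

\subsection{Birationality}

\begin{proposition}\label{prop:birational}
Suppose that the inner vertices span a connected subgraph, that every terminal meets an edge, and that $\{i\}$ is the only minimum cut for each terminal $i$. Then every $s(p)$ is stable, and $\varphi_G$ is birational and injective on $\MM_{0,n}$.
\end{proposition}

\begin{proof}
Let $\lambda$ be a nontrivial one-parameter subgroup of $\Gamma$. Suppose it acts on $W_v$ with weights $\pm r_v$, where $r_v\ge0$, and let $z_v\in\PP(W)$ be an eigenline of weight $r_v$. Let $\mu$ be the Hilbert--Mumford weight of $s(p)$, that is, minus the least weight of a nonzero coordinate.

An edge $e=iv$ contributes $-c_er_v$ to $\mu$ if $z_v=p_i$, and $c_er_v$ otherwise. An edge $e=uv$ contributes $c_e|r_u-r_v|$ if $z_u=z_v$, and $c_e(r_u+r_v)$ otherwise. Put
\[I_z=\{i:p_i=z\},\qquad Y_{z,t}=\{v\in V:z_v=z,\ r_v>t\}.\]
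Comparing edge by edge gives
\[\mu=\sum_{z}\int_0^\infty\bigl(\delta(I_z\cup Y_{z,t})-\delta(I_z)\bigr)\,dt.\]
The integrand is positive whenever $Y_{z,t}\ne\emptyset$. If $I_z$ is a singleton this is the uniqueness hypothesis, and if $I_z$ is empty it follows from the connectedness of $G$. So $\mu>0$ and $s(p)$ is stable.

Suppose $g\cdot s(p)=s(p')$. Then $g$ preserves the diagonal on each inner edge, so all the $g_v$ have the same image in $\operatorname{PGL}_2$. Hence $p$ and $p'$ are projectively equivalent. This proves injectivity on $\MM_{0,n}$, and birationality follows.
\end{proof}

\begin{example}\label{ex:P3}
Let $H$ have adjacent inner vertices $u$ and $v$, with $u$ joined to $1,3,5$ and $v$ joined to $2,4,6$, and all capacities equal to one. Then
\[V_H=P_H=(\PP^1)^3\times\PP^3\times(\PP^1)^3.\]
Fix two triples of distinct points. The resulting slice $\PP^3$ has dense $\Gamma$-saturation, so the invariant ring embeds in its coordinate ring. The nine path systems locking the trivial splits give the linear forms $\langle t,p_i\otimes p_j\rangle$, with $i$ odd and $j$ even, and these span all linear forms. So the quotient is $\PP^3$.

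On $\MM_{0,6}$, the morphism $\varphi_H$ records the change of coordinate between the frames $(p_1,p_3,p_5)$ and $(p_2,p_4,p_6)$.
\end{example}

\section{Finite generation of $\mathcal N_n$}\label{sec:finite}
In this section we finish the proof of Theorem \ref{thm:cone}. The identification with the entropy cone is immediate from Lemma \ref{lem:kernel}. For finite generation we recall the merging argument of \cite{HKNR,Bao}.

\begin{proposition}
The cone $\mathcal N_n$ is finitely generated and full-dimensional.
\end{proposition}

\begin{proof}
Let $\mathcal I$ be the set of nonempty subsets of $[n-1]$, and let $\Omega=\{0,1\}^{\mathcal I}$. Regard $i\in[n]$ as the point of $\Omega$ whose $I$th coordinate is $1$ exactly when $i\in I$. Put $H_I=\{\omega\in\Omega:\omega_I=1\}$. Let $\mathcal P$ be the set of nonnegative real capacities on the complete graph on $\Omega$ for which each $H_I$ is a minimum cut for $I$. This is a rational polyhedral cone, and the minimum cut function is linear on it.

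Given $G$, send each vertex to the point of $\Omega$ recording which of the sets $X_I$ contain it, and push the capacities forward. Every cut of $\Omega$ pulls back to a cut of $G$ with the same capacity, and $H_I$ pulls back to $X_I$. So we obtain a point of $\mathcal P$ with minimum cut function $S_G$. Conversely, every integral point of $\mathcal P$ gives a network. Hence $\mathcal N_n$ is a linear image of $\mathcal P$.

For $T\subseteq[n-1]$ with $|T|\ge3$, join one inner vertex to each $i\in T$ with capacity $1$, and to $n$ with capacity $|T|-2$. The minimum cut function is $\sum_{i\in T}e_i-2e_T$. By Lemma \ref{lem:kernel}, the resulting divisors form a basis of $\N^1(\M_{0,n})$.
\end{proof}

The basis in this proof consists of the pullbacks of $\psi_n$ from the spaces $\M_{0,T\cup\{n\}}$.

\section{Faces and applications}\label{sec:faces}
We now prove Theorem \ref{thm:faces}, and use it to find extremal rays that do not come from $\mathcal{CB}(A,1)$.

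\subsection{Proof of Theorem \ref{thm:faces}}
A tree network is reduced and satisfies the hypotheses of Proposition \ref{prop:birational}. Therefore
\[\dim V_G=n-3+3|V|=n+3(|V|-1)=\dim P_G,\]
and $V_G=P_G$. Put $Q=P_G\quotient_c\Gamma$. A projective GIT quotient of a variety of Fano type is of Fano type \cite{BGLM}. So $Q$ has rational singularities, and its nef cone is generated by finitely many semi-ample divisors.

Since $\varphi_G$ is a resolution of $Q$, we have $R^1\varphi_{G*}\OO=0$. It follows that every class of degree zero on the curves contracted by $\varphi_G$ is pulled back from $Q$ \cite[12.1.4]{KM}. If $\D_G$ is a sum of two nef classes, then both have this property. The smallest face containing $\D_G$ is thus $\varphi_G^*\Nef(Q)$.

It remains to show that $\Pic(Q)$ has rank at most $\dim L_G$. Because $\Gamma$ is connected and has no nontrivial characters, linearizations are unique and $\Pic(Q)$ injects into $\Pic(P_G^{ss})$. Because $P_G$ is smooth, the pullback of a line bundle on $Q$ extends to some $\OO(c')$. It suffices to prove that any such $c'$ lies in $L_G$.

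Let $X\ne X_I$ be a minimum cut for $I$, and put $Y=X\setminus X_I$. Take a chain $C$ of three lines, with the markings $I$ on the first and $I^c$ on the last. Place the inner vertices of $X_I$ on the first line, those of $Y$ on the middle line, and the rest on the last line. This placement $\phi$ is optimal, so $s(C,\phi)$ is semistable by Lemma \ref{lem:ss}.

Let $\mathbb G_m$ act on each $W_v$, $v\in Y$, with weights $1$ and $-1$ on the two nodes of the middle line. This subgroup of $\Gamma$ fixes $s(C,\phi)$. Up to sign, its weight on the fiber of $\OO(c')$ is
\[\sum_{e\text{ from }X_I\text{ to }Y}c'_e\ -\sum_{e\text{ from }Y\text{ to }X^c}c'_e.\]
This is the difference of the $c'$-capacities of $X_I$ and $X$. It vanishes, since stabilizers act trivially on a line bundle pulled back from $Q$. Hence $c'\in L_G$.\qed

\subsection{Comparison with conformal blocks}
Let $x_i=c_i/m\in[0,1]$ have integer sum, and write $x_I=\sum_{i\in I}x_i$. In our notation, Fakhruddin's formula \cite{Fak} for the level one divisor with weights $(\omega_{c_1},\ldots,\omega_{c_n})$ is
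\begin{equation}\label{eq:CB}
\D^{\mathfrak{sl}_m}_{1,\vec c}=-m\,\D(\beta),\qquad\beta(I)=\{x_I\}(1-\{x_I\}),
\end{equation}
where $\{\ \}$ is the fractional part. When $\sum x_i=2$ we have
\[\min(x_I,2-x_I)=x_I(2-x_I)-\beta(I),\]
and $x_I(2-x_I)$ is a combination of the $b_{ij}$. So in this case the conformal blocks divisor is the minimum cut divisor of the star with capacities $c_i$.

Partition $[n]$ into nonempty blocks $A_1,\ldots,A_6$, indexed modulo six. Writing unions by juxtaposition, put
\[\Lambda(S)=S(A_1A_3A_5)-\sum_{a=1}^6S(A_a)+\sum_{a=1}^6S(A_aA_{a+1})-\sum_{a=1}^3S(A_aA_{a+1}A_{a+2}).\]
If $i$ and $j$ lie in blocks at cyclic distance $1$, $2$ or $3$, then $\Lambda(b_{ij})$ equals $1-2+2-1$, $0-2+4-2$ or $1-2+4-3$, respectively. If they lie in one block, every term is zero. So $\Lambda$ is a linear function on $\N^1(\M_{0,n})$. The next lemma uses Fedorchuk's cyclic weighting \cite{Fed}.

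\begin{lemma}\label{lem:cyclic}
The function $\Lambda$ is nonnegative on $\mathcal{CB}(A,1)$.
\end{lemma}

\begin{proof}
Order the markings block by block, and lay arcs of lengths $x_i$ end to end around $\mathbb R/\mathbb Z$. Let $\chi_i$ be their indicator functions and put $g_i=\chi_i-x_i$. Then $\sum g_i=0$, so
\[q(I):=\int\Bigl(\sum_{i\in I}g_i\Bigr)^2=-\sum_{i\in I,\,j\notin I}\int g_ig_j\]
is a combination of the $b_{ij}$.

Now $q(I)$ is the variance of an integer-valued function with mean $x_I$. Hence $q(I)\ge\beta(I)$, with equality when that function takes at most two consecutive values. This is the case when $I$ is a cyclic interval. Therefore
\[\Lambda(-\beta)=\Lambda(q-\beta)=(q-\beta)(A_1A_3A_5)\ge0.\qedhere\]
\end{proof}

\begin{corollary}\label{cor:rays}
Let $n=2r+2\ge6$. Let $G$ be a tree with leaf set $[n]$, all inner vertices of valence four, and all capacities one. Then $\D_G$ spans an extremal ray of $\Nef(\M_{0,n})$ outside the cone spanned by $\mathcal{CB}(A,1)$. The $(3r)!/(r!\,6^r)$ such trees give distinct rays.
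\end{corollary}

\begin{proof}
A cut of capacity one is one side of an edge, so $G$ is an even tree network. Let $e_1,\ldots,e_4$ be the edges at an inner vertex, and let $I$ be the set of leaves beyond $e_1$ and $e_2$. No single edge gives this split. So the cuts across $e_1,e_2$ and across $e_3,e_4$ are both minimum. Thus every $c'\in L_G$ satisfies $c'_{e_1}+c'_{e_2}=c'_{e_3}+c'_{e_4}$ for each ordering of the four edges. It follows that $c'$ is constant, and Theorem \ref{thm:faces} gives extremality.

Choose an inner edge. Let $A_1,A_3,A_5$ be the sets of leaves on the three other branches at one end, and $A_2,A_4,A_6$ those at the other end. On unions of these blocks, $S_G$ agrees with the function $S_H$ of Example \ref{ex:P3}. Hence
\[\Lambda(S_G)=1-6+12-9=-2,\]
and Lemma \ref{lem:cyclic} applies.

Finally, $S_G(i)=1$ and $S_G(\{i,j\})=2$ for all $i\ne j$. By Lemma \ref{lem:kernel}, a class has only one representative $S$ with $S(\{i,j\})=S(i)+S(j)$ for all $i\ne j$. So the ray determines $S_G$. The splits on which $S_G=1$ are the edges of $G$, and they determine the tree.
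\end{proof}

\begin{proposition}
For $n\le5$, both $\mathcal N_n$ and the cone spanned by $\mathcal{CB}(A,1)$ equal the nef cone. For $n\ge6$, neither contains the other.
\end{proposition}

\begin{proof}
For $n\le5$ the nef cone is generated by the classes $\psi_i$ and the pullbacks of a point of $\M_{0,4}$. These come from the stars of \S\ref{sec:finite}, so they lie in both cones.

Let $n\ge6$. The network $H$, with $n-6$ isolated terminals added to one block, has $\Lambda=-2$. So its divisor lies outside the cone spanned by $\mathcal{CB}(A,1)$.

In the other direction, every minimum cut function satisfies the five-party cyclic inequality of \cite{Bao}:
\[\sum_{a=1}^5S(\{a,a+1,a+2\})-\sum_{a=1}^5S(\{a,a+1\})-S(\{1,\ldots,5\})\ge0,\]
with indices modulo five. The left side vanishes on every $b_{ij}$, so it depends only on $\D(S)$. Consider the $\mathfrak{sl}_2$ level one divisor with weight $\omega_1$ at the first six points and weight zero at the others. By (\ref{eq:CB}), the left side equals $-\frac52+\frac12<0$ on this divisor, which therefore lies outside $\mathcal N_n$.
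\end{proof}

\begin{thebibliography}{BGLM}
\bibitem[Ale]{Ale} V. Alexeev, \emph{The F-conjecture is false}, arXiv:2612.44920.
\bibitem[AS]{AS} V. Alexeev and D. Swinarski, \emph{Nef divisors on $\overline M_{0,n}$ from GIT}, in Geometry and Arithmetic, Eur. Math. Soc., 2012.
\bibitem[B+]{Bao} N. Bao, S. Nezami, H. Ooguri, B. Stoica, J. Sully and M. Walter, \emph{The holographic entropy cone}, J. High Energy Phys. (2015), no. 9, 130.
\bibitem[Bra]{Bra} L. Braun, \emph{The moduli space of stable rational curves with seven marked points is not a Mori Dream Space}, arXiv:2611.41144.
\bibitem[BGLM]{BGLM} L. Braun, D. Greb, K. Langlois and J. Moraga, \emph{Reductive quotients of klt singularities}, Invent. Math. 237 (2024).
\bibitem[BM]{BM} A. Bruno and M. Mella, \emph{On some fibrations of $\overline M_{0,n}$}, arXiv:1105.3293.
\bibitem[C+]{Cui} S. Cui, P. Hayden, T. He, M. Headrick, B. Stoica and M. Walter, \emph{Bit threads and holographic monogamy}, Comm. Math. Phys. 376 (2020).
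\bibitem[Fak]{Fak} N. Fakhruddin, \emph{Chern classes of conformal blocks}, arXiv:0904.2918.
\bibitem[Fed]{Fed} M. Fedorchuk, \emph{Semiampleness criteria for divisors on $\overline M_{0,n}$}, arXiv:1407.7839.
\bibitem[FKS]{FKS} A. Frank, A. Karzanov and A. Seb\H{o}, \emph{On integer multiflow maximization}, SIAM J. Discrete Math. 10 (1997).
\bibitem[GG]{GG} N. Giansiracusa and A. Gibney, \emph{The cone of type A, level one conformal blocks divisors}, arXiv:1105.3139.
\bibitem[GM]{GM} A. Gibney and D. Maclagan, \emph{Lower and upper bounds for nef cones}, arXiv:1009.0220.
\bibitem[HKNR]{HKNR} T. Hagerup, J. Katajainen, N. Nishimura and P. Ragde, \emph{Characterizing multiterminal flow networks and computing flows in networks of small treewidth}, J. Comput. System Sci. 57 (1998).
\bibitem[HHM]{HHM} P. Hayden, M. Headrick and A. Maloney, \emph{Holographic mutual information is monogamous}, Phys. Rev. D 87 (2013).
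\bibitem[Kap]{Kap} M. Kapranov, \emph{Chow quotients of Grassmannians I}, Adv. Soviet Math. 16 (1993).
\bibitem[Kee]{Kee} S. Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992).
\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992).
\bibitem[MS]{MS} H.-B. Moon and D. Swinarski, \emph{On the $S_n$-invariant F-conjecture}, arXiv:1606.02232.
\bibitem[Pix]{Pix} A. Pixton, \emph{A non-boundary nef divisor on $\overline M_{0,12}$}, arXiv:1112.5512.
\end{thebibliography}

\end{document}
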